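# Cap products and the duality of stably dualizable groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a topological group whose suspension spectrum is dualizable after localization at a spectrum $E$. Rognes proved that the dualizing spectrum $S^{adG}$ is invertible, that $G$ satisfies bi-equivariant Poincaré duality with a shift by $S^{adG}$, and that the norm map is an equivalence on induced spectra.

We give a shorter proof of these statements, for all $E$ and with all their equivariance. The duality map is defined as a cap product, which is equivariant by construction. One formula shows that it is an equivalence, and its homotopy orbits give the invertibility of $S^{adG}$.

**Contents**

1. Introduction
2. Spectra with group action
3. Duality and invertibility
4. The norm map

## 1. Introduction

### 1.1. Self-duality of groups

Poincaré duality for a closed manifold is realized by cap product with a fundamental class. For a compact Lie group $G$, its stable form [At61] identifies the functional dual $DG_+$ with the suspension spectrum $S[G]$, up to a shift by the sphere of the adjoint representation.

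Dwyer and Klein [Kl01] recognized this sphere as the homotopy fixed point spectrum $S^{adG}=S[G]^{hG}$, which makes sense for every topological group. Bauer [Ba04] used it to prove the corresponding duality for $p$-compact groups.

Rognes [Rog08] showed that a single hypothesis suffices in any Bousfield localization of spectra, namely that $S[G]$ be dualizable. His main theorem provides equivariant equivalences
$$
DG_+\wedge S^{adG}\simeq S[G],\qquad
S^{-adG}\wedge S^{adG}\simeq S,\qquad
S[G]\wedge S^{-adG}\simeq DG_+ ,
$$
where $S^{-adG}=(DG_+)_{hG}$. In particular, $S^{adG}$ and $S^{-adG}$ are dualizable and dual to each other. These results are [Rog08, 2.5.7, 3.1.4, 3.2.3, 3.3.4], and they appear below as Theorems 3.1.4 and 3.2.1 and Corollary 3.2.2.

He also showed that the norm map
$$
N\colon (X\wedge S^{adG})_{hG}\longrightarrow X^{hG}
$$
is an equivalence on the thick subcategory generated by induced spectra [Rog08, 5.2.5]. See Theorem 4.2.2.

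### 1.2. Earlier proofs

The proof in [Rog08] has three stages.

1. A shear map, adapted from [Ba04, §4.3], is built from the Hopf algebra structure on $S[G]$ and checked to respect three commuting $G$-actions. Its homotopy fixed points give Poincaré duality.
2. A dual shear map is constructed and compared with the functional dual of the first by diagram chases. This gives inverse Poincaré duality, and a further argument gives the dualizability of $S^{-adG}$. Care is needed here, because equivalences must be inverted without losing equivariance.
3. The two dualities are combined to prove invertibility.

The first stage and the norm theorem were carried over to dualizable Hopf algebras in monoidal model categories in [BHKMS18, 2.3.2, 2.3.6]. Bauer's appendix to [BCHV19] gives short proofs in the $H\mathbb F_p$-local setting, where the dualizing spectrum is a sphere.

There is an older algebraic theory. Larson and Sweedler [LS69] identify a finite-dimensional Hopf algebra with its dual by letting the dual act on an integral. The object of integrals remains invertible for dualizable Hopf algebras in suitable braided categories [Ta99], [BKLT00, 3.1]. Applied in the stable homotopy category, those theorems do not by themselves identify this object with homotopy fixed points, nor do they supply coherent group actions.

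### 1.3. The present argument

We make three changes.

First, we define the duality map without a shear, as cap product with the canonical map $S^{adG}\to S[G]$. Both ingredients are bi-equivariant, so only the underlying map needs to be examined. For this we use a shear with one group action in place of three, and no Hopf algebra identities.

Second, we take homotopy orbits of the Poincaré duality equivalence itself. This proves invertibility in one line, and dualizability and inverse duality follow formally. The whole second stage above disappears.

Third, we allow a coefficient spectrum in the cap product. The norm theorem then follows by two-out-of-three. There is no need to compute the source and target of $N$ separately and then check that the computations are compatible.

The shear is due to Bauer and Rognes. The cap product is the topological form of the Larson–Sweedler map, and the passage to orbits is modelled on the use of coinvariants in the theory of Hopf modules. What is offered as new is the shorter proof assembled from these ideas. It uses only the formal properties of spectra recalled in Section 2, and no result from the papers discussed above.

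## 2. Spectra with group action

### 2.1. The $E$-local setting

Fix a spectrum $E$. Topological groups are assumed to be well-based and of CW homotopy type. A *$\Gamma$-spectrum* is an $S$-module [EKMM97] with a continuous left action of the group $\Gamma$. Let $\mathrm{Ho}(\Gamma)$ be the category obtained by inverting the equivariant maps that are $E_*$-isomorphisms. We call its isomorphisms *equivalences*.

Constructions are derived and $E$-localized unless we specify a point-set model. Thus $S$ denotes the $E$-local sphere, $S[G]=S\wedge G_+$ and $DX=F(X,S)$. Permutations of smash factors are suppressed.

The following standard facts hold for arbitrary groups.

**(2.1.1)** The category $\mathrm{Ho}(\Gamma)$ is triangulated and closed symmetric monoidal, with the diagonal action on smash products and the conjugation action on function spectra. Restriction along a homomorphism preserves this structure. A morphism is an equivalence if it becomes one when the action is forgotten.

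**(2.1.2)** The functor $\mathrm{Ho}(K)\to\mathrm{Ho}(K\times G)$ that adds a trivial $G$-action has left adjoint $(-)_{hG}$ and right adjoint $(-)^{hG}$. We denote the unit of the first adjunction and the counit of the second by
$$
i\colon Y\to Y_{hG},\qquad p\colon Y^{hG}\to Y .
$$
These are morphisms in $\mathrm{Ho}(K\times G)$. Both adjunctions are exact and compatible with restriction in the variable $K$.

If $G$ acts trivially on $W$, then $(W\wedge Y)_{hG}\simeq W\wedge Y_{hG}$. For fixed points there is only a comparison map
$$
\alpha\colon W\wedge Y^{hG}\to (W\wedge Y)^{hG},
\qquad\text{defined by}\quad p\circ\alpha=1\wedge p .
$$

**(2.1.3)** Let $G$ act on itself by left translation or by inverse right translation, and let $Y$ be a $G$-spectrum. Evaluation and inclusion at the identity $e\in G$ give equivalences of underlying spectra
$$
F(G_+,Y)^{hG}\xrightarrow{\,p\,}F(G_+,Y)\longrightarrow Y,
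\qquad
Y\longrightarrow G_+\wedge Y\xrightarrow{\,i\,}(G_+\wedge Y)_{hG}.
$$
Indeed, since the action on $G$ is free and transitive, the fixed point and orbit spectra are $F(EG_+,Y)$ and $EG_+\wedge Y$, and $EG$ is contractible.

### 2.2. Stably dualizable groups

**Definition 2.2.1.** A spectrum $A$ is *dualizable* if the canonical map
$$
\nu\colon DA\wedge Y\longrightarrow F(A,Y)
$$
is an equivalence for $Y=A$. It is then an equivalence for every $Y$ [LMS86, III.1.3]. A topological group $G$ is *stably dualizable* if $S[G]$ is dualizable.

**Definition 2.2.2.** Let $G\times G$ act on $G$ by $(g,h)\cdot a=gah^{-1}$. It then acts on $S[G]$, and on $DG_+=F(G_+,S)$ by
$$
((g,h)\cdot\xi)(b)=\xi(g^{-1}bh).
$$
We call the actions of the two factors the *first* and *second* actions. The *dualizing spectrum* and the *inverse dualizing spectrum* are
$$
S^{adG}=S[G]^{hG},\qquad S^{-adG}=(DG_+)_{hG},
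$$
both formed with the second action. They retain the first action. When we regard them as $(G\times G)$-spectra, the second action is trivial.

**Remark 2.2.3.** These are the definitions of [Rog08], with right actions converted to left actions by inversion. On $S[G]$, our first and second actions correspond to the standard left and right actions of that paper. On $DG_+$, they correspond to its standard right and left actions, or equivalently to its left and right actions through inverses. The equivariance assertions of [Rog08, 3.1.4, 3.2.3] therefore say that the equivalences hold in $\mathrm{Ho}(G\times G)$.

Stable dualizability enters our argument only through the next lemma. Write $\epsilon\colon DG_+\to S$ for evaluation at $e$, and $|DG_+|$ for the spectrum $DG_+$ with trivial action.

**Lemma 2.2.4.** *Let $G$ be stably dualizable and let $Y$ be a $G$-spectrum. Give $DG_+$ the second action. Then the following maps are equivalences of underlying spectra:*

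(a) $\alpha\colon |DG_+|\wedge Y^{hG}\to(|DG_+|\wedge Y)^{hG}$;

(b) $(\epsilon\wedge1)\circ p\colon (DG_+\wedge Y)^{hG}\to Y$.

*Proof.* Use $\nu$ to replace $DG_+\wedge-$ by $F(G_+,-)$. The map (a) becomes the interchange isomorphism $F(G_+,Y^{hG})\cong F(G_+,Y)^{hG}$, in which $G_+$ has trivial action. The map (b) becomes the first composite in (2.1.3). ∎

## 3. Duality and invertibility

From now on $G$ is stably dualizable.

### 3.1. The cap product

In the next definition and lemma we use point-set models. Fix an $E$-local model for $S$ and take $DG_+=F(G_+,S)$. The tensors $S\wedge G_+$ and $DG_+\wedge G_+$ represent $S[G]$ and $DG_+\wedge S[G]$.

A map out of $DG_+\wedge G_+$ is a continuous family of maps out of $DG_+$, indexed by $a\in G$. Our formulas describe such families, with $\xi$ standing for the $DG_+$-coordinate. They involve only evaluation at points of $G$ and precomposition with self-maps of $G$, so they define actual maps of $S$-modules.

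**Definition 3.1.1.** The *cap product* is the map
$$
\cap\colon DG_+\wedge G_+\longrightarrow S\wedge G_+,
\qquad \xi\wedge a\longmapsto \xi(a)\wedge a .
$$
It is the diagonal of $G$ followed by evaluation, so it is $(G\times G)$-equivariant. The *duality map* is the composite
$$
c\colon DG_+\wedge S^{adG}\xrightarrow{\,1\wedge p\,}
DG_+\wedge S[G]\xrightarrow{\ \cap\ }S[G]
$$
in $\mathrm{Ho}(G\times G)$.

Thus $p\colon S^{adG}\to S[G]$ plays the part of the fundamental class. For a finite group it is the sum of the group elements.

**Lemma 3.1.2.** *There is an isomorphism*
$$
\sigma\colon |DG_+|\wedge G_+\longrightarrow DG_+\wedge G_+ ,
$$
*equivariant for the second action, such that $(\epsilon\wedge1)\circ\sigma=\cap$ on underlying spectra.*

*Proof.* Put
$$
\sigma(\xi\wedge a)=\xi_a\wedge a,\qquad \xi_a(b)=\xi(ab^{-1}).
$$
The homeomorphism $b\mapsto ab^{-1}$ and its inverse $b\mapsto b^{-1}a$ depend continuously on $a$, so $\sigma$ is an isomorphism. It is equivariant because
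$$
\xi_{ah^{-1}}(b)=\xi(ah^{-1}b^{-1})=\xi_a(bh).
$$
Finally, $\xi_a(e)=\xi(a)$. ∎

**Proposition 3.1.3.** *Let $W$ be a spectrum with trivial action, and give $Y=S[G]\wedge W$ the second action. Then*
$$
c_W\colon DG_+\wedge Y^{hG}\xrightarrow{\,1\wedge p\,}
DG_+\wedge S[G]\wedge W\xrightarrow{\,\cap\wedge1\,}Y
$$
*is an equivalence of underlying spectra.*

*Proof.* Let $\sigma_W=\sigma\wedge1_W\colon |DG_+|\wedge Y\to DG_+\wedge Y$. By Lemma 3.1.2, the definition of $\alpha$ and the naturality of $p$,
$$
c_W=(\epsilon\wedge1)\circ\sigma_W\circ p\circ\alpha
=(\epsilon\wedge1)\circ p\circ\sigma_W^{hG}\circ\alpha .
$$
In other words, $c_W$ is the composite
$$
|DG_+|\wedge Y^{hG}\xrightarrow{\ \alpha\ }
(|DG_+|\wedge Y)^{hG}\xrightarrow{\ \sigma_W^{hG}\ }
(DG_+\wedge Y)^{hG}\xrightarrow{\ (\epsilon\wedge1)p\ }Y .
$$
The middle map is an equivalence by Lemma 3.1.2, and the outer two by Lemma 2.2.4. ∎

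**Theorem 3.1.4 (Poincaré duality).** *The map*
$$
c\colon DG_+\wedge S^{adG}\longrightarrow S[G]
$$
*is an equivalence of $(G\times G)$-spectra.*

*Proof.* It is a morphism in $\mathrm{Ho}(G\times G)$ by construction. Its underlying map is $c_S$, which is an equivalence by Proposition 3.1.3. ∎

### 3.2. The inverse of the dualizing spectrum

**Theorem 3.2.1 (Invertibility).** *There is an equivalence of $G$-spectra*
$$
S^{-adG}\wedge S^{adG}\simeq S,
$$
*where $G$ acts trivially on $S$. Consequently $S^{adG}$ and $S^{-adG}$ represent inverse elements of the $E$-local Picard group. Both are dualizable, and each is equivariantly equivalent to the functional dual of the other.*

*Proof.* Take homotopy orbits of $c$ for the second action. Since this action is trivial on $S^{adG}$, we obtain
$$
S^{-adG}\wedge S^{adG}\simeq (DG_+\wedge S^{adG})_{hG}
\xrightarrow[\simeq]{\ c_{hG}\ } S[G]_{hG}\simeq S .
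$$
The last map is induced by the collapse $G\to *$, and is an equivalence by (2.1.3). All the maps respect the first action.

The remaining assertions hold for any pair of inverse objects $T,T'$ in a closed symmetric monoidal category. Indeed, $T\wedge-$ is an equivalence of categories, so its right adjoint $F(T,-)$ agrees with its inverse $T'\wedge-$. This gives $DT\simeq T'$.

Moreover, the counit $\mathrm{ev}_Y\colon T\wedge F(T,Y)\to Y$ is an equivalence for every $Y$. The identity
$$
\mathrm{ev}_Y\circ(1_T\wedge\nu)=\mathrm{ev}_S\wedge1_Y
$$
shows that $1_T\wedge\nu$ is an equivalence. Hence so is $\nu$, and $T$ is dualizable. ∎

**Corollary 3.2.2 (Inverse Poincaré duality).** *There is an equivalence of $(G\times G)$-spectra*
$$
S[G]\wedge S^{-adG}\simeq DG_+ .
$$

*Proof.* Smash $c$ with $S^{-adG}$ and apply Theorem 3.2.1. ∎

## 4. The norm map

### 4.1. Construction

Let $X$ be a $G$-spectrum, regarded as a $(G\times G)$-spectrum with trivial second action. For a $(G\times G)$-spectrum $M$, put
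$$
\Phi_X(M)=(X\wedge M)_{hG},
$$
where the orbits are now formed with the *first* action. The second action makes $\Phi_X(M)$ a $G$-spectrum.

The map $X\wedge G_+\to X$ given by $x\wedge a\mapsto a^{-1}x$ is invariant under the first action, and it carries the second action to the given action on $X$. It therefore induces a $G$-map
$$
\zeta\colon\Phi_X(S[G])\to X .
$$
This is an equivalence, since it is left inverse to the inclusion at $e$ from (2.1.3).

**Definition 4.1.1.** The source of the $G$-map
$$
\zeta\circ\Phi_X(p)\colon \Phi_X(S^{adG})\longrightarrow X
$$
has trivial action. Its adjoint is the *norm map*
$$
N\colon (X\wedge S^{adG})_{hG}\longrightarrow X^{hG}.
$$
The cofiber of $N$ is the *Tate spectrum* $X^{tG}$.

**Remark 4.1.2.** In [Rog08, 5.2.2] the norm is defined as $\zeta^{hG}\circ\kappa\circ\alpha_{hG}$, where $\kappa$ is the canonical map exchanging orbits and fixed points. Since $p\circ\kappa=p_{hG}$ and $p\circ\alpha=1\wedge p$, that composite is also adjoint to $\zeta\circ\Phi_X(p)$. The two definitions therefore agree. So do the resulting transfer $pN$ and, for $X=S$, the framed bordism class $[G]=pNi$.

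### 4.2. Induced spectra

**Lemma 4.2.1.** *For every spectrum $W$ with trivial action, the map*
$$
\alpha\colon W\wedge S^{adG}\longrightarrow (W\wedge S[G])^{hG}
$$
*is an equivalence.*

*Proof.* Since $p\circ\alpha=1\wedge p$, we have
$$
c_W\circ(1_{DG_+}\wedge\alpha)=c_S\wedge1_W .
$$
By Proposition 3.1.3, $1_{DG_+}\wedge\alpha$ is an equivalence. The maps $\{e\}\to G\to\{e\}$ make $S$ a retract of the underlying spectrum of $DG_+$. Thus $\alpha$ is a retract of an equivalence. ∎

**Theorem 4.2.2.** *Suppose that $X$ lies in the thick subcategory of $\mathrm{Ho}(G)$ generated by the induced spectra $G_+\wedge W$, with $W$ arbitrary. Then $N$ is an equivalence, and $X^{tG}\simeq *$.*

*Proof.* The norm is a natural transformation of exact functors of $X$, so it suffices to treat $X=G_+\wedge W$. By (2.1.3), inclusion at $e$ gives an equivalence
$$
j\colon W\wedge M\longrightarrow (G_+\wedge W\wedge M)_{hG}=\Phi_X(M),
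$$
which is natural in $M$ and respects the second action. Apply naturality to $p\colon S^{adG}\to S[G]$ and pass to adjoints. This gives
$$
N\circ j=(\zeta\circ j)^{hG}\circ\alpha .
$$
The maps $j$ and $\zeta$ are equivalences, and $\alpha$ is one by Lemma 4.2.1. Hence $N$ is an equivalence. ∎
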